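# Two edge-disjoint paths with length constraints in single-exponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Ye studied the problem of joining two terminal pairs in an undirected graph by edge-disjoint paths, where the length of the $i$-th path is at most $k_i$, exactly $k_i$, at least $k_i$, or unconstrained. They solved seven of the nine cases, four of them with a quadratic exponent, and left two open. We solve all nine deterministically in time $2^{O(k_1+k_2)}n^{O(1)}$. For one path of length at most $k$ and one unconstrained path, we give a randomized $O(2^k(n+m))$ algorithm. We also show that all nine vertex-disjoint cases are fixed-parameter tractable.

## 1. Introduction

The input is a simple undirected graph $G$ with $n$ vertices and $m$ edges, and pairs $(s_1,t_1)$, $(s_2,t_2)$ with $s_i\ne t_i$. The problem **Edge-Disjoint $(L_1,L_2)$-Paths** asks for an $s_1$–$t_1$ path and an $s_2$–$t_2$ path that share no edge and whose lengths satisfy
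$$L_i\in\{\le k_i,\ =k_i,\ \ge k_i,\ *\}.$$
Paths are simple and $k_i\ge1$. The symbol $*$ means no constraint, and we identify it with $\ge1$. Up to symmetry there are nine cases besides the polynomial case $(*,*)$.

### Previous work

The best bounds I know are those of Cai and Ye [1], listed below without polynomial factors. The journal version [2] also covers seven cases.

| Constraints | Cai–Ye [1] | This paper |
|---|---|---|
| both of type $\le$ or $=$ (three cases) | $2^{O(k_1+k_2)}$ | unchanged |
| $(\le k,*)$ | $2.01^{k^2}$ | $2^k$ randomized, $4^k$ deterministic |
| $(=k,*)$ | $2.01^{k^2}$ | $2^{O(k)}$ |
| $(\le k_1,\ge k_2)$ and $(=k_1,\ge k_2)$ | $2.01^{k_1^2+5k_2}$ | $2^{O(k_1+k_2)}$ |
| $(\ge k_1,*)$ and $(\ge k_1,\ge k_2)$ | open | $2^{O(k_1+k_2)}$ |

Later work treats related problems. Fomin et al. [3] find vertex-disjoint linkages of large *total* length, without prescribing the pairing of the terminals. Kobayashi, Nagano and Otachi [4] find a short path whose edge deletion leaves the *whole* graph connected. Building on the reported refutation of the Exponential Time Hypothesis, Ajaykrishnan et al. [5] give randomized $2^{o(k)}n^{O(1)}$ algorithms for undirected $k$-Path and Long Cycle. Faster one-path algorithms do not remove the quadratic exponents above, which come from the random partition in [1].

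### New results

**Theorem A.** All nine cases of Edge-Disjoint $(L_1,L_2)$-Paths can be solved deterministically in time $2^{O(k_1+k_2)}n^{O(1)}$.

**Theorem B.** The case $(\le k,*)$ can be solved with one-sided error in time $O(2^k(n+m))$, and deterministically in time $4^kn^{O(1)}$.

**Theorem C.** All nine cases of the vertex-disjoint version are fixed-parameter tractable.

Theorems A and C answer Problems 1 and 2 of [1]. In Theorem C, the new content is the four cases in which exactly one length is bounded from above. For two lower bounds, the constant in the exponent of Theorem A is large. I do not claim that single-exponential time is optimal.

### Methods and credit

Section 3 replaces random partition by a random element of a coset of the cycle space. Cycle-space sampling was used by Pritchard and Thurimella [6] to detect small cuts. Recovering the prefix of a long path as a shortest path, after separating it from the suffix, follows Fomin et al. [7].

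For two long paths, Section 4 lists all short subpaths of an optimal solution. It uses a version of Cai and Ye's count of "nearby edges" at every distance scale. Section 5 shows that a constant number of such subpaths and of shortest paths reduce the problem to Disjoint Paths with a constant number of pairs.

## 2. Preliminaries

For a path $R$, let $|R|$ be its number of edges and $R[a,b]$ its subpath between $a$ and $b$, in either direction. Juxtaposition denotes concatenation of walks.

Give the $i$-th edge of $G$ the weight $w(e_i)=2^{m+1}+2^i$, for $1\le i\le m$. Distinct edge sets have distinct weights, and a set with fewer edges is lighter. In particular, lightest paths are unique.

We use the following known results.

* **Universal sets** [8], applied to $V(G)\cup E(G)$. In time $2^{O(r)}n^{O(1)}$ one can list subgraphs of $G$ with the following property. Let $A$ be a subgraph and $B$ a set of vertices and edges outside $A$, with $|V(A)|+|E(A)|+|B|\le r$. Then some listed subgraph contains $A$ and no element of $B$.
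* **Color coding** [9]. An $s$–$t$ path of length exactly $r$, if one exists, can be found deterministically in time $2^{O(r)}n^{O(1)}$.
* **Small-bias sets** [10]. One can construct a multiset of $O((d/\varepsilon)^2)$ vectors in $\mathbb F_2^d$ on which every nontrivial character has mean at most $\varepsilon$ in absolute value. The time per vector is polynomial in $d$ and $\log(1/\varepsilon)$.
* **Disjoint Paths** [11]. For a fixed number of terminal pairs, vertex-disjoint paths joining them can be found in polynomial time if they exist.

**Lemma 1.** Let $R$ be an $s$–$t$ path with $|R|\ge\ell\ge1$. Let $B$ be the set of its first $\ell$ vertices and $B'$ the set of its last $\ell$ vertices.

(a) If a walk $W$ from $s$ to a vertex $r$ of $R$ avoids $B'$, then $W\,R[r,t]$ contains an $s$–$t$ path of length at least $\ell$. The symmetric statement holds for walks from $t$ that avoid $B$.

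(b) Suppose a graph $G'\supseteq R$ has no $s$–$t$ path of length at least $\ell$ that is lighter than $R$. Let $W$ be a path in $G'$ between $r,r'\in V(R)$ that avoids $B$ or avoids $B'$. Then $w(W)\ge w(R[r,r'])$ and $|W|\ge|R[r,r']|$.

*Proof.* (a) Let $b$ be the vertex preceding $B'$ on $R$. The walk $W\,R[r,b]$ avoids $B'$. Take an $s$–$b$ path inside it and append $R[b,t]$.

(b) Replace $R[r,r']$ by $W$. By (a), the resulting walk contains an $s$–$t$ path of length at least $\ell$, which is not lighter than $R$. This gives the first inequality. The second follows from the choice of weights. ∎

## 3. One path of bounded length

**Lemma 2.** Let $s\ne t$ lie in the same component of $G$. Call $F\subseteq E(G)$ *avoidable* if $G-F$ has an $s$–$t$ path.

(a) In linear time one can sample an $s$–$t$ path that avoids each fixed avoidable set $F$ with probability at least $2^{-|F|}$.

(b) In time $4^kn^{O(1)}$ one can list $s$–$t$ paths such that each avoidable set of size at most $k$ is avoided by one of them.

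*Proof.* A *join* is an edge set whose odd-degree vertices are exactly $s$ and $t$. Every join contains an $s$–$t$ path, since each of its components has an even number of odd-degree vertices. The joins form an affine subspace of $\mathbb F_2^{E(G)}$, namely a coset of the cycle space.

For a join $J$, the condition $J\cap F=\emptyset$ is a system of $|F|$ linear equations. If $F$ is avoidable, the system is consistent, because an $s$–$t$ path in $G-F$ solves it. Its solutions are then a fraction $2^{-r}$ of all joins, for some $r\le|F|$.

(a) Fix a spanning forest. Include each non-forest edge independently with probability $1/2$. The parity conditions determine the forest edges uniquely, from the leaves upward. This gives a uniformly random join. Output an $s$–$t$ path inside it.

(b) We may assume $k\le m$. Parametrize the joins by $\mathbb F_2^d$, where $d\le m$, and take a small-bias set with $\varepsilon=2^{-k}$. Expand the indicator of a consistent system of rank $r\le k$ in characters. Its mean on this set is at least
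$$2^{-r}\bigl(1-(2^r-1)\varepsilon\bigr)>0.$$
Output one $s$–$t$ path from each of the corresponding joins. ∎

**Proof of Theorem B.** Sample $2^{k+1}$ paths $Q$ from $s_2$ to $t_2$ by Lemma 2(a). For each, use breadth-first search in $G-E(Q)$ to look for an $s_1$–$t_1$ path of length at most $k$. If a solution exists, the edge set of its first path is avoidable, so we succeed with probability at least $1-e^{-2}$. Lemma 2(b) gives the deterministic algorithm. ∎

**Lemma 3.** In time $2^{O(k+\ell)}n^{O(1)}$ one can list $s$–$t$ paths of length at least $\ell$ with the following property. If $F\subseteq E(G)$, $|F|\le k$, and $G-F$ has an $s$–$t$ path of length at least $\ell$, then some listed path avoids $F$.

*Proof.* Take the subgraphs $D$ given by universal sets with $r=k+4\ell+1$. For each $D$, do the following.

1. For each $j$ with $\ell\le j<2\ell$, list an $s$–$t$ path of length $j$ in $D$, if there is one.
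2. For each $x\ne t$, compute the lightest $s$–$x$ path $A$ in $D$. If it exists, has length $\ell$ and avoids $t$, apply Lemma 2(b) to $x,t$ in $G-(V(A)\setminus\{x\})$, provided they are connected there. List $A$ followed by each resulting path.

Let $Q$ be the lightest $s$–$t$ path of length at least $\ell$ in $G-F$. If $|Q|<2\ell$, some $D$ contains $Q$ and avoids $F$, so step 1 succeeds.

Otherwise let $A=Q[s,x]$ consist of the first $\ell$ edges of $Q$. Some $D$ contains $A$ and avoids both $F$ and the last $\ell$ vertices of $Q$. By Lemma 1(b), $A$ is the lightest $s$–$x$ path in $D$. The path $Q[x,t]$ avoids $F$ and $V(A)\setminus\{x\}$, so step 2 succeeds. ∎

**Corollary 4.** Theorem A holds when $L_1\in\{\le k_1,=k_1\}$ and $L_2\in\{\ge k_2,*\}$.

*Proof.* Apply Lemma 3 to $s_2,t_2$ with $k=k_1$ and $\ell=k_2$. For each listed path $Q$, look for the first path in $G-E(Q)$ by breadth-first search or color coding. ∎

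## 4. Two long paths: listing short subpaths

Sections 4–6 treat $(\ge k_1,\ge k_2)$. Put $k=\max(k_1,k_2)$. Fix a solution $(P,Q)$ minimizing $w(P)+w(Q)$, where $P$ joins $s_1,t_1$ and $Q$ joins $s_2,t_2$.

If one of these paths has length less than $6k$, then $O(k)$ applications of Corollary 4, one for each possible exact length, find a solution. We therefore assume
$$|P|,|Q|\ge6k.$$

We use the following notation.

* $X$ and $X'$ are the sets of the first $k$ and last $k$ vertices of $P$. Put $U=X\cup X'$ and $P^\circ=P-U$.
* $Y$ and $Y'$ are the sets of the first $k$ and last $k$ vertices of $Q$. Put $\Omega=Y\cup Y'$ and $Q^\circ=Q-\Omega$.
* A path is *valid* if its length is at least $k$.

No edge-disjoint pair of valid paths joining the two terminal pairs is lighter than $(P,Q)$. In particular, Lemma 1(b) applies with $\ell=k$ to $P$ in $G-E(Q)$ and to $Q$ in $G-E(P)$.

Call a path $A$ in a subgraph $D$ *guarded in $D$* if there is a set $F\subseteq E(D)$ such that:

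1. $A$ is the lightest path between its ends in $D-F$;
2. for every $u\in V(A)$ and every integer $r\ge1$, at most $16r^2$ edges of $F$ have an end at distance less than $r$ from $u$ in $D-F$.

Distances count edges. Subpaths of guarded paths are guarded. The next lemma lists guarded paths without knowing $F$.

**Lemma 5.** Given $D,x,y,\ell$, one can compute in time $2^{O(\ell)}n^{O(1)}$ a list containing every guarded $x$–$y$ path of length $\ell$ in $D$.

*Proof.* The case $\ell=0$ is trivial. For $1\le j\le\ell$, put $h_j=\min(j,\ell+1-j)$. Note that $\sum_jh_j^{-2}<4$.

A *schedule* is a sequence of $\ell$ steps from $x$ to $y$, each of which traverses an edge of $D$ or stays in place. It *uses* the pair $(e,j)$ if step $j$ traverses $e$. Its weight is the total weight of the traversed edges, with multiplicity.

Run at most $\rho=32\ell^3$ rounds. A pair $(e,j)$ is *saturated* once it has been used in at least $\rho/(128h_j^4)$ rounds. In each round, choose by dynamic programming a minimum-weight schedule that uses no saturated pair. Stop if there is none. For each $j$, at most $128h_j^4$ pairs $(e,j)$ become saturated.

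*Claim.* Let $A$ be a guarded $x$–$y$ path with edges $f_1,\dots,f_\ell$ in order. Then some chosen schedule traces $A$, or some pair $(f_j,j)$ becomes saturated.

Suppose not, and let $F$ witness that $A$ is guarded. Then $A$ is available in every round. So $\rho$ schedules are chosen, each of weight at most $w(A)$. The only $x$–$y$ walk of weight at most $w(A)$ in $D-F$ is $A$. Hence every chosen schedule traverses an edge of $F$.

If its first such step has index at most $(\ell+1)/2$, charge the round to the pair used in that step. Otherwise charge it to the pair used in its last such step. For a charged pair $(e,j)$, the edge $e$ has an end at distance less than $h_j$ in $D-F$ from $x$ if $j\le(\ell+1)/2$, and from $y$ otherwise. So at most $16h_j^2$ pairs with index $j$ are charged. Since saturated pairs are never used again,
$$\rho\le\sum_{j=1}^{\ell}16h_j^2\left(\frac{\rho}{128h_j^4}+1\right)<\frac{\rho}{2}+16\ell^3=\rho.$$
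This contradiction proves the claim.

Now branch as follows. Either output the walk traced by a chosen schedule, or choose a saturated pair $(e,j)$ and a direction for $e$. In the second case, recursively produce the first $j-1$ edges and the last $\ell-j$ edges. By the claim and induction, every guarded path is output on some branch. Each branch takes polynomial time.

Let $S(N)$ be the maximum number of branches when $\ell+1=N$. Then $S(1)=1$ and
$$S(N)\le32N^3+256\sum_{\substack{a+b=N\\a,b\ge1}}\min(a,b)^4S(a)S(b).$$
We show by induction that $S(N)\le C^{N-1}/N^6$ for $C=2^{17}$. We have
$$\sum_{a+b=N}\frac{\min(a,b)^4}{a^6b^6}\le\frac{64}{N^6}\sum_{a+b=N}\min(a,b)^{-2}\le\frac{256}{N^6}.$$
So the second term of the recurrence is at most $\frac12C^{N-1}/N^6$. So is the first, because $64N^9\le2^{15(N-1)}$ for $N\ge2$. ∎

**Proposition 6.** In time $2^{O(k)}n^{O(1)}$ one can compute a list containing every subpath of $P$ or $Q$ of length at most $k$.

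*Proof.* By symmetry, consider such a subpath $A$ of $P$ that avoids $X'$. Universal sets with $r=O(k)$ give a subgraph $D$ that contains $A$ and avoids $X'$, the first $k$ edges of $Q$, and the last $k$ edges of $Q$. It suffices to show that $A$ is guarded in $D$, since we can apply Lemma 5 to all $D,x,y$ and all $\ell\le k$.

Put $F=E(Q)\cap E(D)$, so $F\subseteq E(Q^\circ)$. Condition 1 follows from Lemma 1(b). For condition 2 we first prove:

> For every vertex $p$, at most $4r$ vertices of $Q^\circ$ are at distance less than $r$ from $p$ in $G-E(P)$.

This is clear if all these vertices are at distance less than $2r$ from $\Omega$ along $Q$. Otherwise let $q$ be one that is not, and let $q'$ be any other. They are joined by a path $W$ of length less than $2r$ in $G-E(P)$.

Suppose $W$, followed from $q$, meets $\Omega$, first at $y$. Then $W[q,y]$ avoids $Y$ or avoids $Y'$. Lemma 1(b) gives $|Q[q,y]|<2r$, a contradiction. So $W$ avoids $\Omega$, and Lemma 1(b) gives $|Q[q,q']|<2r$. This proves the statement.

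Now fix $u\in V(A)$. Let $q$ be an end of an edge of $F$, and let $R$ be a $u$–$q$ path of length less than $r$ in $D-F$. Let $p$ be the last vertex of $R$ on $P$. Lemma 1(b) gives $|P[u,p]|<r$, so there are at most $2r$ choices for $p$. The path $R[p,q]$ has no edge of $P$, so each $p$ leaves at most $4r$ choices for $q$. Each $q$ is incident with at most two edges of $F$. The total is at most $16r^2$. ∎

## 5. Two long paths: structure of the optimum

Knowing the ends of both paths is not enough. When completing them, we must let the second path pass through $U$ while keeping the middle of the first path out of $U$. We show that the visits of $Q^\circ$ to $U$ can be described by a constant number of computable pieces.

Let $H$ be obtained from $G$ by deleting the vertices of $\Omega$, the vertices of $U\setminus V(Q^\circ)$, and the edges of $P$ incident with $U$. Then $Q^\circ\subseteq H$.

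* A *stretch* is a subpath of $Q^\circ$, possibly a single vertex, with both ends in $U$.
* A *link* is a stretch of positive length with no internal vertex in $U$.
* A stretch is *good* if it has length at most $k$ or is the lightest path between its ends in $H$. Otherwise it is *bad*.

**Proposition 7.** The number of pairwise edge-disjoint bad stretches is bounded by an absolute constant.

We first prove four lemmas. Throughout, $<$ is the order along $P$ from $s_1$, and sequences are indexed in their order along $Q$. We may reverse either path by exchanging its terminals.

### 5.1 Exchanging one interval

**Lemma 8.** Let $a,b\in V(P)\cap V(Q^\circ)$, with $a$ before $b$ on $Q$. Put $I=P[a,b]$. Let $Q_1$ be the part of $Q^\circ$ up to $a$, and let $Q_2=Q[a,b]$. It is impossible that for both $i=1,2$ there is a valid $s_1$–$t_1$ path $P_i$ with
$$E(P_i)\cap E(I)=\emptyset,\qquad E(P_i)\cap E(Q)\subseteq E(Q_i),$$
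$$w(P_i)+w(I)<w(P)+w(Q_i).$$

*Proof.* Suppose both paths exist. Put $K_i=(Q-E(Q_i))\cup I$. A valid $s_2$–$t_2$ path in $K_i$, together with $P_i$, would be a lighter solution. We find one by Lemma 1(a).

If $I$ avoids $\Omega$, use $Q[s_2,a]\,I\,Q[b,t_2]$ in $K_2$. Otherwise let $y$ be the first vertex of $\Omega$ on $I$, starting from $a$.

* If $y\in Y'$, use $Q[s_2,a]\,I[a,y]\,Q[y,t_2]$ in $K_2$.
* If $y\in Y$, use $Q[s_2,y]\,I[y,a]\,Q[a,t_2]$ in $K_1$. ∎

A subpath of $Q^\circ$ is *usable* if both its ends lie on $P$ and it avoids $X$ or avoids $X'$. Its *span* is the subpath of $P$ between its ends. Three spans are *nested* if the second lies in the interior of the first and the third in the interior of the second, or if this holds in the reverse order.

**Lemma 9.** (a) In the notation of Lemma 8, $Q_1$ and $Q_2$ cannot both contain a usable path whose span properly contains $I$.

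(b) No three edge-disjoint usable paths, taken in their order on $Q$, have nested spans.

*Proof.* (a) In $P$, replace the span by the usable path in $Q_i$. By Lemma 1(a), the resulting walk contains a valid $s_1$–$t_1$ path $P_i$. These two paths contradict Lemma 8.

(b) Reversing $Q$ if necessary, assume the spans shrink. Apply (a), taking $a$ and $b$ to be the first vertices of the second and third paths. ∎

### 5.2 Exchanging two intervals

A *bridge* is a subpath of $Q^\circ$ of positive length that meets $P$ exactly in its ends. Subpaths $Q[u_i,v_i]$, occurring in the order $u_1,v_1,u_2,v_2,\dots$ on $Q$, are *spaced* if $|Q[v_i,u_{i+1}]|\ge k$ for all $i$.

**Lemma 10.** There are no ten spaced bridges $B_i=Q[u_i,v_i]$ with
$$u_{10}<\dots<u_1<v_{10}<\dots<v_1\qquad\text{and}\qquad|P[u_1,v_{10}]|\ge2k.$$

*Proof.* Suppose there are. Put $I_i=P[u_i,u_{i+1}]$, traversed from $u_i$, and $I'_j=P[v_j,v_{j-1}]$, traversed from $v_j$. Reversing both $P$ and $Q$ preserves the hypotheses. It exchanges $u_i$ with $v_{11-i}$, $I_i$ with $I'_{11-i}$, and $Y$ with $Y'$. This is the symmetry used below.

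For $j\ge i+2$, the path
$$P[s_1,u_j]\;B_j\;P[v_j,u_i]\;B_i\;P[v_i,t_1]$$
is simple and valid. The remaining edges of $P\cup Q$ form the graph
$$K_{i,j}=\bigl(Q-E(B_i)-E(B_j)\bigr)\cup P[u_j,u_i]\cup P[v_j,v_i].$$
The vertex $u_{i+1}$ has degree four in $K_{i,j}$, so no path uses all its edges. By optimality,
$$K_{i,j}\text{ has no valid }s_2\text{–}t_2\text{ path}.\tag{1}$$

If $I_i$ meets $\Omega$, let $y_i$ be its first vertex in $\Omega$. Define $y'_j$ on $I'_j$ in the same way.

**Step 1: when defined, $y_i\in Y$ for $i\le8$, and $y'_j\in Y'$ for $j\ge3$.**

If $y_i\in Y'$, then by Lemma 1(a) the walk $Q[s_2,u_i]\,P[u_i,y_i]\,Q[y_i,t_2]$ contains a valid $s_2$–$t_2$ path. It lies in $K_{i,10}$, contrary to (1). The other assertion is symmetric.

**Step 2: $y'_j$ is defined for $j\ge4$, and $y_i$ is defined for $i\le7$.**

Suppose $j\ge4$ and $I'_j$ avoids $\Omega$. If $I_2$ also avoids $\Omega$, consider
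$$Q[s_2,u_2]\;I_2\;Q[u_3,v_{j-1}]\;P[v_{j-1},v_j]\;Q[v_j,t_2]\ \subseteq K_{2,j}.$$
Otherwise $y_2\in Y$, and we consider
$$Q[s_2,y_2]\;P[y_2,u_2]\;Q[u_2,v_{j-1}]\;P[v_{j-1},v_j]\;Q[v_j,t_2]\ \subseteq K_{1,j}.$$
Each walk avoids $Y'$ before its last piece. So Lemma 1(a) contradicts (1). The other assertion is symmetric.

**Step 3: $Q[v_1,u_6]$ avoids $I_7$, and $Q[v_5,u_{10}]$ avoids $I'_4$.**

The walk $Q[s_2,y_6]\,P[y_6,u_6]\,Q[u_6,t_2]$ contains a valid $s_2$–$t_2$ path. It is edge-disjoint from
$$K=P[s_1,y_6]\cup P[u_6,t_1]\cup Q[u_1,u_6].$$
Both lie in $P\cup Q$, and neither uses an edge of the nontrivial path $Q[y_6,u_1]$. Hence $K$ has no valid $s_1$–$t_1$ path.

The graph $K$ contains the cycle $C=B_1\cup P[u_1,v_1]$, of length at least $2k$. Suppose a vertex $p$ lies on both $Q[v_1,u_6]$ and $I_7$. Then $p<y_6$, and $K$ contains three walks from $\{s_1,t_1\}$ to $C$:
$$P[s_1,p]\,Q[p,v_1],\qquad P[s_1,p]\,Q[p,u_6]\,P[u_6,u_1],\qquad P[t_1,v_1].$$
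No vertex lies on all three. Indeed, a vertex of the third lies outside $P[s_1,u_1]$, and the two displayed subpaths of $Q$ share only $p$.

By Menger's theorem, $K$ has two vertex-disjoint paths from $\{s_1,t_1\}$ to $C$, each meeting $C$ only in its last vertex. Joining them by the longer arc of $C$ gives a valid $s_1$–$t_1$ path, a contradiction. The other assertion is symmetric.

**Step 4: the contradiction.**

Put $M=Q[v_1,u_{10}]$. Follow $P$ from $y_7$ toward $u_7$ until it first meets $M$, at $z$. Follow $P$ from $y'_4$ toward $v_4$ until it first meets $M$, at $z'$. By Step 3, $z$ comes after $u_6$ on $Q$, and $z'$ comes before $v_5$. Consider
$$Q[s_2,y_7]\;P[y_7,z]\;Q[z,z']\;P[z',y'_4]\;Q[y'_4,t_2].$$
Its first and last pieces have all their vertices in $Y$ and $Y'$, respectively. Its two subpaths of $P$ are disjoint and have no internal vertex in $\Omega\cup V(M)$. So it is a simple path. It contains $Q[v_5,u_6]$, so it is valid. It lies in $K_{1,10}$, contrary to (1). ∎

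A sequence of vertices *moves inward* if it lies entirely in $X$ or entirely in $X'$ and strictly approaches $P^\circ$ along $P$. It *moves outward* if its reverse moves inward.

Below we pass to subsequences by the pigeonhole principle and the Erdős–Szekeres monotone subsequence theorem. We do so a fixed number of times, so "sufficiently many" always means more than an absolute constant.

**Lemma 11.** A spaced sequence of links $Q[u_i,v_i]$, in which the $u_i$ move outward and the $v_i$ move inward, has length bounded by an absolute constant.

*Proof.* Suppose there are sufficiently many such links. Reversing $P$ if necessary, the $u_i$ lie in $X$ and decrease.

If the $v_i$ lie in $X$, they increase, and all the links are usable. Three links with $u_i<v_i$, or three with $v_i<u_i$, have nested spans. This contradicts Lemma 9(b).

So the $v_i$ lie in $X'$ and decrease. By Lemma 10, fewer than ten of the links are bridges. Discard these. Each remaining link has a first vertex $f_i$ and a last vertex $g_i$ on $P^\circ$. Pass to a subsequence on which both $(f_i)$ and $(g_i)$ are monotone along $P$.

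The paths $Q[u_i,f_i]$ and $Q[g_i,v_i]$ are usable bridges. If either sequence increased, the corresponding spans would be nested. So both decrease.

Number the vertices of $P$ from $0$ to $|P|$. By Lemma 10 applied to the bridges $Q[u_i,f_i]$, fewer than ten $f_i$ have position at least $3k$. By Lemma 10 applied to the bridges $Q[g_i,v_i]$, fewer than ten $g_i$ have position at most $|P|-3k$. Discard these indices and renumber.

Since $|P|\ge6k$, we now have $u_i<f_j<g_i$ for all $i,j$. Each $Q[u_i,g_i]$ is therefore a usable path whose span properly contains $P[f_2,f_4]$. The paths with $i=1$ and $i=3$ contradict Lemma 9(a), with $a=f_2$ and $b=f_4$. ∎

### 5.3 Proof of Proposition 7

Suppose there are sufficiently many edge-disjoint bad stretches $Z_i=Q[c_i,d_i]$, with $c_i$ before $d_i$. By passing to a subsequence and possibly reversing $Q$, assume their weights decrease.

Let $R_i$ be the lightest $c_i$–$d_i$ path in $H$. It is lighter than $Z_i$ and avoids $\Omega$. By Lemma 1(b), it uses an edge of $P$, which must be an edge of $P^\circ$.

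Let $z_i$ be the first vertex of $R_i$ on $P^\circ$. Let $q_i$ be the last vertex of $R_i[c_i,z_i]$ on $Q$, and put $W_i=R_i[q_i,z_i]$, which may be trivial. The path $W_i$ has no edge of $P\cup Q$. It has no vertex in $U$ except possibly $q_i$, because every vertex of $U$ in $H$ lies on $Q$.

The path $R_i[c_i,q_i]$ has no edge of $P$. So Lemma 1(b) gives
$$w(Q[c_i,q_i])+w(W_i)\le w(R_i)<w(Z_i).\tag{2}$$
It follows that $q_i$ precedes $d_i$ on $Q$ and that $w(W_i)<w(Q[q_i,d_i])$. For $i\ge2$, it also follows that $q_i$ comes after $c_{i-1}$, because $w(Z_{i-1})>w(Z_i)$.

For $i\ge2$, let $u_i$ be the last vertex of $U$ at or before $q_i$ on $Q$, and let $v_i$ be the first at or after $q_i$. Both lie on $Q[c_{i-1},d_i]$.

Keep only the indices $2,5,8,\dots$. Between consecutive retained paths $Q[u_i,v_i]$ there is a whole bad stretch. It has length greater than $k$ and, by (2), is heavier than every later $W_i$. After renumbering, the paths $Q[u_i,v_i]$ are therefore spaced, and
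$$w(W_i)<w(Q[q_i,u_{i+1}]),\qquad w(W_i)<w(Q[v_{i-1},q_i])\tag{3}$$
whenever the indices exist. These properties survive passing to subsequences. So we may assume that each of $(u_i)$ and $(v_i)$ moves inward or moves outward.

Suppose $(u_i)$ moves inward. Reversing $P$ if necessary, it lies in $X$ and increases. For $i=1,2$, the walk
$$P[s_1,u_i]\;Q[u_i,q_i]\;W_i\;P[z_i,t_1]$$
avoids $X'$ before its last piece. By Lemma 1(a), it contains a valid $s_1$–$t_1$ path $P_i$. This path has no edge of $I=P[u_2,u_3]$, since $I\subseteq P[u_i,z_i]$. Its edges on $Q$ lie in $Q[u_i,u_{i+1}]$. By (3),
$$w(P_i)+w(I)\le w(P)+w(Q[u_i,q_i])+w(W_i)<w(P)+w(Q[u_i,u_{i+1}]).$$
This contradicts Lemma 8 with $a=u_2$ and $b=u_3$.

The same argument with $Q$ reversed, using the second inequality of (3), shows that $(v_i)$ cannot move outward.

Thus $(u_i)$ moves outward and $(v_i)$ moves inward. Then $u_i=v_i$ for at most one index. For all other indices, $Q[u_i,v_i]$ is a link. This contradicts Lemma 11. ∎

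Call a path *free* if it has no internal vertex in $U\cup\Omega$.

**Corollary 12.** $Q^\circ$ is a concatenation of $O(1)$ good stretches and $O(1)$ free paths.

*Proof.* If $Q^\circ$ avoids $U$, it is free. Otherwise its parts before its first vertex in $U$ and after its last vertex in $U$ are free.

Start at its first vertex in $U$. Repeatedly remove the shortest bad stretch starting at the current vertex, while one exists. By Proposition 7 this happens $O(1)$ times. Each removed stretch is a good stretch followed by one link, and links are free. The stretch that remains at the end is good. ∎

Exchanging the roles of $P$ and $Q$ gives the same decomposition of $P^\circ$. Its stretches have their ends in $\Omega$, and a graph $H'$ takes the place of $H$.

## 6. Proof of Theorem A

The three cases with two bounded lengths are in [1], and four more are Corollary 4. It remains to solve $(\ge k_1,\ge k_2)$, which includes $(\ge k_1,*)$, under the assumptions of Section 4.

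Try all choices in the following procedure.

1. Choose the first $k$ and last $k$ edges of $P$ and of $Q$ from the list of Proposition 6. This determines $U$, $\Omega$, and the ends of $P^\circ$ and $Q^\circ$.
2. Choose the subsets $U\cap V(Q^\circ)$ and $\Omega\cap V(P^\circ)$. This determines $H$ and $H'$.
3. Choose the $O(1)$ division vertices in the decompositions of $P^\circ$ and $Q^\circ$, and the type of each piece.
4. For each good stretch, either choose it from the list of Proposition 6 or compute it as a lightest path in $H$ or $H'$.
5. Delete all edges fixed so far. Find edge-disjoint free paths joining the ends of the nontrivial free pieces.

Steps 1–4 have $2^{O(k)}n^{O(1)}$ outcomes.

For step 5, build an auxiliary graph with one node for each remaining edge. Two such nodes are adjacent if the edges share an end outside $U\cup\Omega$. For each end of each required path, add a separate terminal node adjacent to the edges incident with that end.

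Edge-disjoint free paths give vertex-disjoint paths between the corresponding terminal nodes. Conversely, in a family of such vertex-disjoint paths, the edges represented by each path contain a free path with the required ends. There are $O(1)$ terminal pairs, so step 5 takes polynomial time by [11].

For the correct choices, the free pieces of $P$ and $Q$ show that step 5 is feasible. Take any solution of step 5 and combine it with the good stretches. This gives two edge-disjoint walks. One joins the ends of $P^\circ$ and avoids $U$. The other joins the ends of $Q^\circ$ and avoids $\Omega$.

Shorten these walks to paths and attach the end segments from step 1. The results are edge-disjoint simple paths of length at least $k$. We verify every candidate before returning it, so incorrect choices cause no error. ∎

## 7. Proof of Theorem C

We use the following theorem of Baswana, Choudhary and Roditty [12]. Given a digraph, a source $s$ and an integer $k$, one can compute in time $2^kn^{O(1)}$ a subgraph of maximum in-degree at most $2^k$ that preserves reachability from $s$ after the deletion of any set of at most $k$ vertices.

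Apply this theorem with source $s$ to the bidirected version of $G$. Then apply it with source $t$ to the reverse of the resulting digraph. The underlying undirected graph $G'\subseteq G$ has maximum degree at most $2^{k+1}$. For every set $S$ of at most $k$ vertices, if $G-S$ has an $s$–$t$ path, then so does $G'-S$.

At most $k2^{k+1}$ edges of $G'$ are incident with $S$. So Lemma 2(b), applied to $G'$ with parameter $k2^{k+1}$, lists $s$–$t$ paths of which one avoids $S$. This is a vertex version of Lemma 2(b), with running time $2^{O(k2^k)}n^{O(1)}$.

With this version, the proof of Lemma 3 applies unchanged to a set $F$ of at most $k$ vertices. It takes time $2^{O(k2^k+\ell)}n^{O(1)}$. Take $k=k_1+1$ and $\ell=k_2$, and search for the first path in $G-V(Q)$ for each listed $s_2$–$t_2$ path $Q$. This solves the four cases with $L_1\in\{\le k_1,=k_1\}$ and $L_2\in\{\ge k_2,*\}$.

The other five cases follow from known results. Color coding handles the three cases with two bounded lengths, as noted in [1]. The two cases with only lower bounds ask for a rooted topological minor consisting of two disjoint paths of lengths $k_1$ and $k_2$, rooted at the terminals. Rooted topological minor testing is fixed-parameter tractable in the size of the pattern [13]. ∎

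## References

1. L. Cai and J. Ye. Finding two edge-disjoint paths with length constraints. arXiv:1509.05559, 2015.
2. L. Cai and J. Ye. Two edge-disjoint paths with length constraints. *Theoretical Computer Science* 795 (2019), 275–284.
3. F. V. Fomin, P. A. Golovach, T. Korhonen, K. Simonov and G. Stamoulis. Fixed-parameter tractability of maximum colored path and beyond. arXiv:2207.07449, 2022.
4. Y. Kobayashi, S. Nagano and Y. Otachi. Finding shortest non-separating and non-disconnecting paths. arXiv:2202.09718, 2022.
5. Ajaykrishnan E S, D. Lokshtanov, S. Saurabh and J. Xue. After ETH: Subexponential parameterized algorithms for undirected paths and cycles. arXiv:2612.13406, 2026.
6. D. Pritchard and R. Thurimella. Fast computation of small cuts via cycle space sampling. *ACM Transactions on Algorithms* 7 (2011).
7. F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh and M. Zehavi. Long directed $(s,t)$-path: FPT algorithm. *Information Processing Letters* 140 (2018).
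8. M. Naor, L. J. Schulman and A. Srinivasan. Splitters and near-optimal derandomization. *FOCS* 1995.
9. N. Alon, R. Yuster and U. Zwick. Color-coding. *Journal of the ACM* 42 (1995).
10. N. Alon, O. Goldreich, J. Håstad and R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Structures & Algorithms* 3 (1992).
11. N. Robertson and P. D. Seymour. Graph minors XIII: The disjoint paths problem. *Journal of Combinatorial Theory, Series B* 63 (1995).
12. S. Baswana, K. Choudhary and L. Roditty. Fault-tolerant subgraph for single-source reachability: General and optimal. *SIAM Journal on Computing* 47 (2018).
13. M. Grohe, K. Kawarabayashi, D. Marx and P. Wollan. Finding topological subgraphs is fixed-parameter tractable. *STOC* 2011.
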